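# A Short Hardness Proof for Scheduling p-norms of Flow and Stretch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the preemptive scheduling of jobs with release dates on one machine, with the goal of minimizing the $k$-norm of flow or of stretch. Moseley, Pruhs and Stein proved both problems strongly NP-hard for $k\in(0,1)$ and for integers $k\ge 2$, using six separate analyses. We give one short reduction from 3-Partition that covers both objectives and every real $k>0$ other than $1$.

## 1 Introduction

A server that receives requests over time must keep deciding which pending request to work on, and it may interrupt one request to serve another. Suppose that job $j$ arrives at time $r_j$, needs $p_j$ units of processing, and completes at time $C_j$. Its client may care about the *flow time* $C_j-r_j$. The client may instead care about the *stretch* $(C_j-r_j)/p_j$, which measures the wait against the size of the request.

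A schedule is commonly judged by the $k$-norm of one of these quantities over all jobs. The $1$-norm measures average service, larger $k$ puts more emphasis on the jobs served worst, and $k<1$ discounts further delay to a job that is already late.

**Directly Related Previous Results:** For one machine with release dates and preemption, the following is known (see [MPS13]).

- Shortest Remaining Processing Time minimizes the $1$-norm of flow. Earliest Deadline First, inside a binary search, minimizes the $\infty$-norm of flow or of stretch.
- Labetoulle, Lawler, Lenstra and Rinnooy Kan [LLLR84] proved that minimizing total *weighted* flow is strongly NP-hard.
- Moseley, Pruhs and Stein [MPS13] proved that minimizing the $k$-norm of flow or of stretch is strongly NP-hard for $k\in(0,1)$ and for integers $k\ge2$. They expected the same for non-integral $k>1$ but left it unverified.

### 1.1 Our Results

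We give a simpler proof of the theorem of [MPS13], and the proof covers the non-integral exponents as well.

**Theorem 1.** *Fix a real number $k>0$ with $k\ne1$. Computing an optimal schedule is strongly NP-hard for each of*

$$1\mid r_j,pmtn\mid \sum_j (C_j-r_j)^k \qquad\text{and}\qquad 1\mid r_j,pmtn\mid \sum_j \big((C_j-r_j)/p_j\big)^k .$$

*Neither problem has a fully polynomial time approximation scheme (FPTAS) unless $P=NP$. For rational $k$, the decision versions are strongly NP-hard under many-one reductions.*

| Exponent | Flow and stretch in [MPS13] | This paper |
|---|---|---|
| $0<k<1$ | two analyses, by Taylor expansion | Section 3 |
| $k=2$ | two analyses, by direct expansion | Section 3 |
| integers $k\ge3$ | two analyses, by binomial expansion | Section 3 |
| non-integral $k>1$ | not proved | Section 3 |

*Table 1. One argument replaces the separate cases.*

The outline of our instance comes from earlier work. From [LLLR84] we take the idea of packing jobs, each with weight equal to its size, into windows separated by short urgent jobs. From [MPS13] we take the idea that age can stand in for weight: each job to be packed is released early, by an amount depending on its size, and a stream of tiny jobs keeps it waiting.

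What we change is the release date. In [MPS13] it is an affine function of the job's size. The proof there has to track both the number and the total size of the unfinished jobs, and it expands the objective anew in each case. For stretch it also needs the sizes to be nearly equal.

We instead release a job of size $b$ at about time $-Ab^{\gamma}$, where $A$ is large and

$$\gamma=\frac1{k-1}\ \text{ for flow},\qquad\qquad \gamma=\frac{k+1}{k-1}\ \text{ for stretch}.$$

In both cases the job accumulates cost at rate $kA^{k-1}b$ at time $0$, and this rate barely changes during the rest of the schedule. So the job behaves as if its weight were proportional to its size. One derivative estimate makes this precise, and afterwards only total size has to be tracked. Convexity and concavity play no role. For the $2$-norm of flow we have $\gamma=1$, and the instance is essentially that of [MPS13].

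Section 2 fixes notation. Section 3 presents and analyzes the reduction. Section 4 checks that it runs in polynomial time and deduces Theorem 1.

### 1.2 Other Related Results

Total weighted completion time is also strongly NP-hard on a machine with periods of unavailability [WSC05], and under piecewise linear cost functions [HJ15]. The counting in Lemma 4 is the usual one for such problems. On the algorithmic side, there are polynomial time approximation schemes for total stretch [BMR04, CK02] and for total weighted flow [ARW23a]. For every fixed $k>0$, the weighted $k$-norm of flow has a constant factor approximation [ARW23b].

## 2 Preliminaries

Fix $k>0$ with $k\neq1$. Let $\theta=0$ for flow and $\theta=1$ for stretch. The *cost* of job $j$ is

$$p_j^{-\theta k}\,(C_j-r_j)^k,$$

and the cost of a schedule is the sum over its jobs. Taking the $k$th root affects neither the optimal schedules nor the existence of an FPTAS. We allow negative release dates and fractional sizes for now, and remove them in Section 4.

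An instance of 3-Partition consists of positive integers $B,b_1,\dots,b_{3m}$ with $B/4<b_j<B/2$ and $\sum_j b_j=mB$. For a set $U$ of indices write $b(U)=\sum_{j\in U}b_j$. The question is whether the indices can be partitioned into sets $P_0,\dots,P_{m-1}$ with $b(P_i)=B$ for all $i$. Such sets are necessarily triples, and we call them a *3-partition*. The problem is NP-complete even when $B$ is bounded by a polynomial in $m$ [GJ79]. This is the only outside result we use.

Put $N=mB$. A *fixed power of $N$* is $N^c$ for a positive integer $c$ that depends only on $k$ and $\theta$. A quantity is *polynomially bounded* if it is at most a fixed power of $N$.

## 3 NP-hardness for k-norms of Flow and Stretch

The reduction uses the exponent $\gamma=(1+\theta k)/(k-1)$ and three integers $L\ll A\ll 1/\epsilon$, which are chosen below. The *windows* are the intervals $W_i=[iL,\,iL+B)$ for $i=0,\dots,m-1$.

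**The Reduction:**

- **Type 1 jobs:** Each index $j$ gives a job of size $b_j$ released at time $-a_j$, where $a_j$ is any integer with
$$Ab_j^{\gamma}\le a_j\le Ab_j^{\gamma}+2. \tag{1}$$
- **Type 2 jobs:** Let $a=\max_j a_j$. Call a time *closed* if it lies in $[-a,(m-1)L)$ but in no window. Cut the closed time into slots of length $\epsilon$, and release a job of size $\epsilon$ at the start of each slot.

```
  type 1 jobs released     W_0           W_1                 W_{m-1}
|########################|      |######|      |###### ... ###|      |
-a                       0      B      L     L+B           (m-1)L
```

*Figure 1. The instance. Closed time is marked #.*

A 3-partition gives a *partition schedule*, which runs the jobs of $P_i$ in $W_i$ and runs each type 2 job in its own slot.

If type 1 job $j$ completes at time $t$, its cost is

$$\phi_j(t)=b_j^{-\theta k}(a_j+t)^k,$$

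which is increasing in $t$. Each type 2 job costs at least $\epsilon^{(1-\theta)k}$, with equality if it runs in its own slot. Define

$$w=kA^{k-1},\qquad \Phi=\sum_j\phi_j(0),\qquad S=B\binom m2 .$$

Our threshold is $f=f_1+f_2$, where

$$f_1=\Phi+w\big(LS+N(B+1)\big),\qquad f_2=\epsilon^{(1-\theta)k}\cdot(\text{number of type 2 jobs}).$$

Note that in every schedule the type 2 jobs together cost at least $f_2$.

We now choose the parameters in order. Let $L=N(B+3)$. Let $A$ be a fixed power of $N$ with

$$A\ \ge\ (k+1)\,2^k\,(mL+2)^2B^{|\gamma|}. \tag{2}$$

The quantity $f_1+w$ does not depend on $\epsilon$, and it is polynomially bounded for all choices of the $a_j$ allowed by (1). So we can let $1/\epsilon\ge4$ be a fixed power of $N$ with

$$\frac{2^{-k}-4^{-k}}{2\epsilon}\ \ge\ f_1+w. \tag{3}$$

The first lemma says that type 1 job $j$ behaves like a job of weight $wb_j$.

**Lemma 1.** *For each type 1 job $j$ and each $t\in[0,mL]$,*

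$$\big|\phi_j(t)-\phi_j(0)-wb_jt\big|\le wb_j .$$

*Proof.* Put $x=(a_j+t)/(Ab_j^\gamma)$. Since $\gamma(k-1)-\theta k=1$,

$$\phi_j'(t)=k\,b_j^{-\theta k}\big(Ab_j^\gamma x\big)^{k-1}=wb_j\,x^{k-1}.$$

By (1), $0\le x-1\le (mL+2)B^{|\gamma|}/A$, and this is at most $1$ by (2). On $[1,2]$ the derivative of $x^{k-1}$ has absolute value at most $(k+1)2^k$, so (2) also gives $|x^{k-1}-1|\le 1/(mL)$. Hence $|\phi_j'-wb_j|\le wb_j/(mL)$ throughout $[0,mL]$. Integrate from $0$ to $t$. ∎

**Lemma 2.** *A partition schedule costs at most $f$.*

*Proof.* The type 2 jobs cost exactly $f_2$. A job $j\in P_i$ completes by time $iL+B\le mL$, so by Lemma 1 it costs at most $\phi_j(0)+wb_j(iL+B+1)$. Since $b(P_i)=B$ for each $i$, these bounds sum to $f_1$. ∎

For the converse, fix any schedule of cost less than $f+w$. For $0\le i\le m-1$, let $U_i$ be the set of type 1 jobs with $C_j>iL$, and let $U_m=\emptyset$. We bound $b(U_i)$ from both sides.

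- Lemma 3 shows that $b(U_i)\ge(m-i)B$, since otherwise the type 2 jobs cost too much.
- Lemma 4 shows that equality holds, since otherwise the type 1 jobs cost too much.

**Lemma 3.** *For $0\le i\le m-1$, we have $b(U_i)\ge(m-i)B$.*

*Proof.* Suppose not. By integrality, the type 1 jobs completed by time $iL$ have total size at least $iB+1$. The interval $[-a,iL)$ has length $iB+V$, where $V$ is the total size of the type 2 jobs released in it. No job is released before $-a$, so these type 2 jobs receive at most $V-1$ units of processing by time $iL$. Thus at least $1/\epsilon$ of them are unfinished at that time.

At most $1/(2\epsilon)$ type 2 jobs are released in $[iL-\frac12,\,iL)$. So at least $1/(2\epsilon)$ of the unfinished ones have flow time greater than $\frac12$. Each of these exceeds its minimum cost by at least

$$\epsilon^{-\theta k}\big(2^{-k}-\epsilon^k\big)\ \ge\ 2^{-k}-4^{-k}.$$

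By (3), the type 2 jobs alone cost at least $f_2+f_1+w=f+w$, a contradiction. ∎

**Lemma 4.** *The sets $P_i=U_i\setminus U_{i+1}$, for $0\le i\le m-1$, form a 3-partition.*

*Proof.* By Lemma 3, $U_0$ contains every type 1 job, so the sets $P_i$ partition these jobs. A job $j\in P_i$ costs at least $\phi_j(iL)$, which by Lemma 1 is at least $\phi_j(0)+wb_j(iL-1)$. Also $\sum_i i\,b(P_i)=\sum_{i=1}^{m-1}b(U_i)$. So the type 1 jobs cost at least

$$\Phi+w\Big(L\sum_{i=1}^{m-1}b(U_i)-N\Big).$$

The lower bounds $(m-i)B$ of Lemma 3, for $1\le i\le m-1$, add up to $S$. If any of them were strict, then $\sum_{i=1}^{m-1}b(U_i)\ge S+1$, and the type 1 jobs would cost at least

$$\Phi+w(LS+L-N)=f_1+wN .$$

Adding $f_2$ gives a total of at least $f+w$, a contradiction. Hence $b(U_i)=(m-i)B$ for all $0\le i\le m$, and so $b(P_i)=B$ for each $i$. ∎

## 4 Proof of Theorem 1

Suppose that a 3-partition exists. Then the optimal cost is at most $f$ by Lemma 2, and by Lemma 4 a 3-partition can be read off from any schedule of cost less than $f+w$. If no 3-partition exists, Lemma 4 shows that every schedule costs at least $f+w$. It remains to check that the instance is small and can be constructed.

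**Size.** There are at most $3m+(a+mL)/\epsilon$ jobs, which is polynomially bounded. Shifting time by $a$ and then multiplying all times and sizes by $1/\epsilon$ turns the data into polynomially bounded nonnegative integers. This multiplies the cost of every schedule by $\epsilon^{-(1-\theta)k}$, and we rescale $f$ and $w$ by the same factor. The numbers $f$, $w$ and $1/w$ are all polynomially bounded.

**Rational $k$.** For integers $s$ and $q\ge1$, the number $\lceil Ab_j^{s/q}\rceil$ is the least positive integer $z$ with $z^q\ge A^qb_j^s$. Binary search finds it in time polynomial in $N$, $|s|$ and $q$. If $k$ is rational then so is $\gamma$, and we take $a_j=\lceil Ab_j^\gamma\rceil$. We can likewise compute a rational number within $w/4$ of $f+w/2$, with polynomially bounded numerator and denominator. It serves as the threshold in a many-one reduction to the decision version.

**Arbitrary real $k$.** The exponent $\gamma$ need not be computable, but we need only $O(\log N)$ of its bits, so the standard device of trying all possibilities applies. Let $q\ge AB^{|\gamma|+2}$ be a fixed power of $N$. For $s=\lceil q\gamma\rceil$, the mean value theorem gives

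$$0\ \le\ Ab_j^{s/q}-Ab_j^{\gamma}\ \le\ AB^{|\gamma|+1}(\ln B)/q\ \le\ 1,$$

so $a_j=\lceil Ab_j^{s/q}\rceil$ satisfies (1).

For every integer $s$ with $|s|\le q\lceil|\gamma|\rceil$, build the instance with $a_j=\lceil Ab_j^{s/q}\rceil$, obtain an optimal schedule, and test whether its sets $P_i$ form a 3-partition. There are polynomially many instances, each with polynomially bounded data. A successful test exhibits a 3-partition. Conversely, if a 3-partition exists, the test succeeds for $s=\lceil q\gamma\rceil$. So computing optimal schedules is strongly NP-hard.

**No FPTAS.** The procedure just described works equally well with schedules whose cost is within a factor $1+w/(2f)$ of optimal. Since $f/w$ is polynomially bounded, an FPTAS would supply such schedules in polynomial time. ∎

## 5 Conclusion

Choosing the age of a job to be a suitable power of its size makes its marginal cost almost proportional to that size. This one choice proves strong NP-hardness for the $k$-norms of both flow and stretch, for all finite $k>0$ other than $1$.

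At $k=1$ the marginal cost of a job does not depend on its age, so the method cannot apply. For flow that case is solvable in polynomial time. For stretch it is the open problem highlighted in [MPS13], and to our knowledge it remains open.
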